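\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}

\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Osc}{\operatorname{Osc}}

\begin{document}

\title[Optimal integrability for complex Hessian equations]{The optimal integrability condition for degenerate complex Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve degenerate complex $k$-Hessian equations, $k<n$, on compact hermitian manifolds for densities in the Lorentz space $L^{n/k,1/k}$, and show that no weaker condition on the distribution of the density guarantees a bounded solution. The reference form is only assumed to be $k$-semi-positive and $k$-big. This improves results of Guedj-Lu, Fang and Pang-Sun-Wang-Zhou, and yields the volume-capacity inequality at the critical exponent.
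\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,\omega_X)$ be a compact connected hermitian manifold of dimension $n$, with $\int_X\omega_X^n=1$, and let $1\le k<n$. Given a smooth real $(1,1)$-form $\omega$ and a density $f\ge0$, we look for a constant $c>0$ and a bounded function $\f\in SH(X,\omega,k)$, the class of $(\omega,\omega_X,k)$-subharmonic functions, such that
$$
H_k(\f):=(\omega+dd^c\f)^k\wedge\omega_X^{n-k}=cf\omega_X^n .
$$

For smooth and positive data the problem was solved in \cite{DK17,Szek18,Zh17}. Densities in $L^p$, $p>n/k$, were treated by Dinew-Ko{\l}odziej \cite{DK14} and Ko{\l}odziej-Nguyen \cite{KN16}. Guedj-Lu \cite{GL25} allowed $\omega$ to be semi-positive and big, and reached the condition
$$
\int_X f^{n/k}|\log f|^n(\log|\log f|)^{n+\delta}<+\infty ,
$$
which comes from Ko{\l}odziej's condition for the Monge-Amp\`ere equation. To our knowledge all later results require at least the $n$-th power of the logarithm; see \cite{AC24,Q24}, Fang's continuity theorem \cite{F25}, and the work of Fu-Li-Zhang-Zhang \cite{FLZZ26} in nef classes. Pang-Sun-Wang-Zhou recently proved B{\l}ocki's integrability conjecture, and used it to treat $L^p$ densities in big classes on K\"ahler manifolds \cite{PSWZ26}.

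\smallskip

In this note we determine the exact condition. Set
$$
\|g\|_{n,1}:=\int_0^{+\infty}|\{|g|>s\}|^{1/n}\,ds,
$$
where $|E|=\int_E\omega_X^n$. The Lorentz space $L^{n/k,1/k}$ consists of those $f$ for which $\||f|^{1/k}\|_{n,1}$ is finite.

We also weaken the positivity of $\omega$. We call it {\it $k$-semi-positive} if $\omega^j\wedge\omega_X^{n-j}\ge0$ for $1\le j\le k$, and {\it $k$-big} if there is a function $\p\in SH(X,\omega-\kappa\omega_X,k)$ for some $\kappa>0$. Let $\Omega$ be the open set where $\p$ is locally bounded. For the semi-positive and big forms of \cite{GL25}, $\Omega$ is the Zariski open set considered there. For a hermitian form one can take $\p=0$ and $\Omega=X$.

\begin{thmA}
Assume $\omega$ is $k$-semi-positive and $k$-big. If $0\le f\in L^{n/k,1/k}$ and $\int_Xf\omega_X^n>0$, then there are $c>0$ and $\f\in SH(X,\omega,k)\cap L^\infty(X)\cap{\mathcal C}^0(\Omega)$ such that
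$$
(\omega+dd^c\f)^k\wedge\omega_X^{n-k}=cf\omega_X^n\quad\text{on }X .
$$
\end{thmA}

The theorem applies as soon as
$$
\int_Xf^{n/k}\log^q(e+f)\,\omega_X^n<+\infty\quad\text{for some } q>n-1 .
$$
This gains a full power of the logarithm, even when $\omega=\omega_X$ is K\"ahler. For $k$-semi-positive and $k$-big forms on hermitian manifolds, the case $f\in L^p$ was already left open in \cite{PSWZ25}, where the equation with right-hand side $e^{\lambda\f}f$ is solved.

\smallskip

Theorem A rests on an a priori estimate which is linear in $\|f^{1/k}\|_{n,1}$.

\begin{thmB}
Assume $\omega$ is $k$-semi-positive and $k$-big. Let $\theta\le B\omega_X$ be a smooth form such that $\theta-\omega$ is $k$-semi-positive. If $\f\in SH(X,\theta,k)$ is smooth and $(\theta+dd^c\f)^k\wedge\omega_X^{n-k}\le f\omega_X^n$, then
$$
\Osc_X(\f)\le C\left(1+\|f^{1/k}\|_{n,1}\right),
$$
where $C$ depends only on $(X,\omega_X)$, $\omega$, $k$ and $B$.
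\end{thmB}

The Lorentz condition cannot be weakened, on any manifold.

\begin{thmC}
Let $f\ge0$ be a non-increasing function of the distance to a point $x_0\in X$. If a bounded $\f\in SH(X,\omega,k)$ satisfies $H_k(\f)\ge cf\omega_X^n$ with $c>0$, then $f\in L^{n/k,1/k}$.
\end{thmC}

Any density has a rearrangement of this form. Hence the equation has a bounded solution for all rearrangements of $f$ {\it if and only if} $f\in L^{n/k,1/k}$. In particular $q=n-1$ is not allowed above. The threshold $q=n$ of the Monge-Amp\`ere equation is thus specific to $k=n$.

We also reach the endpoint in two inequalities known for smaller exponents \cite{DK14,KN16,PSWZ26}. Let ${\rm Cap}_{\omega,k}(E)$ be the supremum of $\int_EH_k(u)$ over all $u\in SH(X,\omega,k)$ with $-1\le u\le0$.

\begin{corD}
\begin{enumerate}
\item If $\omega$ is $k$-semi-positive and $k$-big, then every Borel set $E$ satisfies $|E|\le C\,{\rm Cap}_{\omega,k}(E)^{n/(n-k)}$.
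\item If $\omega_X$ is K\"ahler, $u\in SH(X,\omega_X,k)$ and $\sup_Xu=0$, then for all $t>0$,
$$|\{u<-t\}|\le Ct^{-nk/(n-k)}.$$
\end{enumerate}
\end{corD}

In domains of $\C^n$, inequalities such as (1) are related to Sobolev inequalities for the Hessian energy \cite{Zho13,WZ22}, which we do not use.

\smallskip

As in \cite{DK14,GPT23,GL25}, we compare with auxiliary Monge-Amp\`ere equations. A single comparison loses a logarithm, so we compare at every scale. Lemma \ref{lem:thin} shows that the deep sublevel sets of a solution are exponentially thin in each ball where its mean value is small. Since $k<n$, these mean values decay like a power of the radius. A De Giorgi iteration along {\it growing} balls then removes the logarithm. The subsolutions obtained in this way need very little positivity from the reference form, which allows $\omega$ to degenerate.

\section{Preliminaries}

The positive constants $C,c$ in estimates may change from line to line. We set $dd^c=i\partial\bar\partial$ and
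$$
\alpha:=\frac{2n}{k}-2>0,\qquad a:=\frac{\alpha}{16n}<1,\qquad \nu:=\frac a{2n}.
$$

\subsection{The G{\aa}rding cone}

Given a hermitian form $\gamma$ (on $X$ we take $\gamma=\omega_X$) and a real $(1,1)$-form $A$, set $\sigma_j(A)=A^j\wedge\gamma^{n-j}/\gamma^n$. We write $A\succeq0$ if $\sigma_j(A)\ge0$ for $1\le j\le k$, and we then set
$$F(A):=\sigma_k(A)^{1/k}.$$
We write $A\succeq A'$ if $A-A'\succeq0$; this is implied by $A\ge A'$.

By \cite{Gar59}, these forms make up a convex cone. For $A,A'\succeq0$, $P\ge0$ and $j\le k$ one has $\sigma_j(A+A')\ge\sigma_j(A)$ and
$$
F(A+A')\ge F(A)+F(A'),\qquad \sigma_1(A)\ge F(A),\qquad F(P)\ge\sigma_n(P)^{1/n}.
$$
For $j\le k-1$ the form $A^j\wedge\gamma^{n-j-1}$ is positive, and every $(n-j,n-j)$-form $\Xi$ satisfies
\begin{equation}\label{eq:wedge}
|A^j\wedge\Xi|\le C|\Xi|\,\sigma_j(A)\gamma^n .
\end{equation}
Indeed the eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ of $A$ satisfy $\lambda_n\ge-(n-k)\lambda_k$ and $\lambda_1\cdots\lambda_j\le C\sigma_j(A)$; see \cite[\S2.1]{KN26}.

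\begin{lemma}\label{lem:alg}
If $A,A'\succeq0$, $P\ge0$, $\tau>0$ and $A+\tau\gamma\ge A'+P$, then
$$
\sigma_n(P)\le C\big(F(A)-F(A')\big)_+^n+C\sum_{j=0}^{k-1}\tau^{n-j}\sigma_j(A),
$$
where $C$ depends only on $n$ and $k$.
\end{lemma}

\begin{proof}
Let $\mu_1\ge\dots\ge\mu_n\ge0$ be the eigenvalues of $P$, and let $L\ge2$ be a large dimensional constant. If $\mu_k\le L\tau$, then
$$
\sigma_n(P)\le(L\tau)^{n-k+1}\mu_1\cdots\mu_{k-1}\le C\tau^{n-k+1}\sigma_{k-1}(P)\le C\tau^{n-k+1}\sigma_{k-1}(A+\tau\gamma),
$$
and we expand the last term.

Assume now $\mu_k>L\tau$. The numbers $\lambda_i=\mu_i-\tau$ satisfy $\lambda_i\ge\mu_i/2$ for $i\le k$, and $\lambda_n\ge-2\lambda_k/L$. For $j\le k$, a product of $j$ of them with distinct indices is therefore at least $-(2/L)\lambda_1\cdots\lambda_j$. For large $L$ this gives $P-\tau\gamma\succeq0$ and
$$
F(P-\tau\gamma)\ge c(\mu_1\cdots\mu_k)^{1/k}\ge c\,\sigma_n(P)^{1/n}.
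$$
We conclude since $F(A)\ge F(A')+F(P-\tau\gamma)$.
\end{proof}

\subsection{Subharmonic functions}\label{sec:sh}

A smooth function $u$ belongs to $SH(X,\theta,k)$ if and only if $\theta+dd^cu\succeq0$. For the general definition and the first three facts below we refer to \cite[\S1.1]{GL25}, \cite{HL13} and \cite[\S2]{PSWZ25}.
\begin{itemize}
\item If $u\in SH(X,\theta,k)$, $\chi$ is smooth and $u-\chi$ has a maximum at $x$, then $\theta+dd^c\chi\succeq0$ at $x$.
\item The functions $u\in SH(X,B\omega_X,k)$ with $\sup_Xu=0$ form a compact subset of $L^1$.
\item Each $u\in SH(X,\omega_X,k)$ is a decreasing limit of smooth ones.
\item The Hessian measure is defined for bounded functions, and is continuous along uniformly bounded decreasing sequences \cite[Theorem 3.3, Lemma 5.1]{KN26}. In a coordinate ball the comparison principle holds \cite{KN26}: if $u,v$ are bounded and $k$-subharmonic, $u\le v$ on the boundary, and $(dd^cu)^k\wedge\gamma^{n-k}\ge(dd^cv)^k\wedge\gamma^{n-k}$, then $u\le v$.
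\end{itemize}

\subsection{The Lorentz norm}

It is classical that $\|\cdot\|_{n,1}$ is a norm which dominates the $L^n$ norm, and that smooth functions are dense in $L^{n,1}$. Dominated convergence holds for this norm, as one sees from its definition. H\"older's inequality gives
$$
\int_e^{\infty}|\{g>s\}|^{\frac1n}ds\le\left(\int_e^\infty s^{n-1}(\log s)^q|\{g>s\}|ds\right)^{\frac1n}\left(\int_e^\infty\frac{ds}{s(\log s)^{\frac q{n-1}}}\right)^{\frac{n-1}n}.
$$
Thus $L^{n/k}(\log L)^q\subset L^{n/k,1/k}$ for $q>n-1$. The inclusion fails for $q=n-1$: take $f^{-1/k}=d^2|\log d|\log|\log d|$ near $x_0$, where $d={\rm dist}(\cdot,x_0)$.

\subsection{Smooth solutions}

We use the following results.
\begin{itemize}
\item Let $\theta\succeq\tau\omega_X$ be a smooth form, $\tau>0$, and let $g>0$ be smooth on $X$. There are $c>0$ and a smooth $\f$ with $\theta+dd^c\f\succeq0$ and $F(\theta+dd^c\f)=cg$ \cite{Szek18,Zh17}.
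\item Let $\gamma$ be a hermitian form and $g>0$ a smooth function on a closed ball of $\C^n$. There is a smooth $v$, zero on the boundary, with $dd^cv\succeq0$ and $F(dd^cv)=g$ \cite[Theorem 1.1]{CP22}.
\item Let $G>0$ be smooth on a closed ball. There is a smooth psh function $u$, zero on the boundary, with $(dd^cu)^n=G\,dV$ \cite{CKNS85}. By \cite{ACKPZ09} and \cite{Kol98} respectively,
\begin{equation}\label{eq:MA}
\int\exp\left(-c\,u/\|G\|_{L^1}^{1/n}\right)dV\le C,\qquad \sup|u|\le C\|G\|_{L^2}^{1/n},
\end{equation}
where $c,C$ depend only on the ball.
\end{itemize}

\section{Local estimates}

In this section we work in the balls $B_r=B(0,r)\subset\C^n$ with Lebesgue measure, and all constants depend only on $n$ and $k$. Set $\beta=dd^c|z|^2$. The metric $\gamma$ is assumed to be {\it almost flat}, that is $\|\gamma-\beta\|_{{\mathcal C}^2}\le\e_0$ for a small $\e_0=\e_0(n,k)$.

This condition is preserved when we pull back by $z\mapsto x+rz$, $r\le1$, and divide by $r^2$. Each point of $X$ is the center of a chart containing $\overline B_3$ in which a constant multiple of $\omega_X$ is almost flat.

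\subsection{Sublevel sets}

\begin{lemma}\label{lem:thin}
Let $D>0$ and $0\le b\le D$. Let $\theta,\theta'$ be smooth forms on $\overline B_3$ with $-b\beta\le\theta\le b\beta$ and $\theta'\le D\beta$. Let $-D\le\f\le0$ and $v\le0$ be smooth functions such that
$$A:=\theta+dd^c\f\succeq0\quad\text{and}\quad A':=\theta'+dd^cv\succeq0.$$
Fix $s\ge D/4$, set $E=\{\f\le v-s\}\cap\overline B_2$, and let $T>0$ satisfy
$$
T^n\ge\int_E\big(F(A)-F(A')\big)_+^n+D^{n-1}\Big(b+\int_{B_3}|\f|\Big).
$$
Then $|\{\f\le v-s-t\}\cap B_1|\le Ce^{-ct/T}$ for all $t>0$.
\end{lemma}

\begin{proof}
Choose a smooth $h\ge0$ with $h=0$ on $B_1$, $h=D$ on $\partial B_2$ and $dd^ch\le CD\beta$. Take $\tau=CD$ such that $dd^ch-\theta+\theta'\le\tau\gamma$, and let $G_0$ be the right-hand side in Lemma \ref{lem:alg}.

We first check that $\int_EG_0\le CT^n$. For the term $j=0$ we use $|E|\le4D^{-1}\int_{B_3}|\f|$. For $1\le j\le k-1$ set $\phi=\f+b|z|^2$, so that $dd^c\phi\ge A$ and $|\phi|\le10D$. If $\chi$ is a cut-off function, Stokes' theorem and \eqref{eq:wedge} give
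$$
\int\chi(dd^c\phi)^j\wedge\gamma^{n-j}=\int\phi\,(dd^c\phi)^{j-1}\wedge dd^c(\chi\gamma^{n-j})\le C\int_{\supp\chi}|\phi|\,\sigma_{j-1}(dd^c\phi).
$$
By induction $\int_{B_2}\sigma_j(A)\le CD^{j-1}\int_{B_3}|\phi|$, which is the required bound.

Since $E$ is compact, there is a smooth $G>0$ on $\overline B_2$ with $G>G_0$ on $E$ and $\int G\le CT^n$. Let $u\le0$ be the psh solution of $\sigma_n(dd^cu)=G$ that vanishes on $\partial B_2$. We claim that
$$
u+v-s-h\le\f\quad\text{on }\overline B_2.
$$
This holds on the boundary. If it fails, the difference has a positive interior maximum, at a point which lies in $E$. At this point $dd^cu+A'\le A+\tau\gamma$, so $G\le G_0$ by Lemma \ref{lem:alg}, a contradiction.

The set in the statement is thus contained in $\{u\le-t\}$, and \eqref{eq:MA} applies.
\end{proof}

\subsection{Decay of mean values}

The next proof combines an integration by parts in the spirit of B{\l}ocki \cite{Blo93} with the usual comparison with the fundamental solution.

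\begin{lemma}\label{lem:decay}
There is $r_0\in(0,1/32]$ with the following property. Let $v$ be smooth on $\overline B_1$ and zero on $\partial B_1$, with $dd^cv\succeq0$. Set $M=\int_{B_1}\sigma_k(dd^cv)$. Then
$$
r^{-2n}\int_{B(x,r)}|v|\le CM^{1/k}r^{-\alpha}\qquad\text{for }x\in B_{1/2},\ 0<r\le r_0.
$$
\end{lemma}

\begin{proof}
{\it Step 1: $\|v\|_{L^1}\le CM^{1/k}$.} Note that $v\le0$, and set
$$J_j=\int(-v)^{k-j}(dd^cv)^j\wedge\gamma^{n-j}.$$
For $j\le k-1$, put $q=k-j$, $U=(-v)^q$, $h=|z|^2-1$ and $S=(dd^cv)^j\wedge\gamma^{n-j-1}\ge0$. By \eqref{eq:wedge}, $dd^c(hS)$ differs from $\beta\wedge S$ by at most $C\e_0\,\gamma\wedge S$. For small $\e_0$ we thus have $dd^c(hS)\ge\frac12\gamma\wedge S$.

Both $U$ and $h$ vanish on $\partial B_1$, and $dd^cU\ge-q(-v)^{q-1}dd^cv$. Since $-1\le h\le0$, we obtain
$$
\tfrac12J_j\le\int U\,dd^c(hS)=\int h\,dd^cU\wedge S\le qJ_{j+1}.
$$
Hence $J_0\le CJ_k\le CM$.

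\smallskip
{\it Step 2.} Take affine coordinates $y$ centered at $x$ with $\gamma(x)=dd^c|y|^2$, so that $|y|/2\le|z-x|\le2|y|$. For a large $N$ set $r_1=1/N\le1/8$ and
$$
\Phi(y)=-\int_{|y|}^{r_1}t^{-\alpha-1}e^{-Nt}dt .
$$
Up to a positive factor, the eigenvalues of $dd^c\Phi$ with respect to $\gamma(x)$ are
$$(1,\dots,1,\,1-n/k-N|y|/2).$$
The corresponding value of $\sigma_k$ is $-kN|y|/(2n)$. Replacing $\gamma(x)$ by $\gamma$ changes it by $O(|y|)$, uniformly in $N$ as long as $|y|\le r_1$. We can therefore fix $N$ such that $\sigma_k(dd^c\Phi)<0$ for $0<|y|\le r_1$.

Let $r\le r_0:=r_1/4$ and $m=\min_{|y|\le r}|v|$. The maximum principle gives $v\le m\Phi/|\Phi(r)|$ on $\{r\le|y|\le r_1\}$, where $|\Phi(r)|\le Cr^{-\alpha}$. Integrating over $\{r_1/4\le|y|\le r_1/2\}$ we get $m\le Cr^{-\alpha}\|v\|_{L^1}$.

Finally $-v\ge0$ is a supersolution of the uniformly elliptic linear operator $\sigma_1(dd^c\cdot)$. The weak Harnack inequality \cite[Theorem 8.18]{GT} yields
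$$r^{-2n}\int_{B(x,r)}|v|\le C\inf_{B(x,2r)}|v|\le Cm.\qedhere$$
\end{proof}

\subsection{The Dirichlet problem}

We now remove the logarithm. By a {\it $\rho$-cube} we mean a cube of the standard grid of side $\sqrt\rho$ in $\C^n$.

\begin{prop}\label{pro:dirichlet}
Let $0<\rho\le\rho_0$, with $\rho_0$ small, and set $\iota=\rho^{2+2\alpha}$. Let $0\le g\le1$ be smooth, with $\supp g\subset B_{1/3}$ and $|\supp g|\le\rho^{2n}$. Let $v$ be the solution of
$$
dd^cv\succeq0,\qquad F(dd^cv)=g+\iota\ \text{ in }B_1,\qquad v=0\ \text{ on }\partial B_1 .
$$
\begin{enumerate}
\item We have $v\ge-C\rho^2$.
\item If $\int_Qg^n\le\rho^{2n+2na}$ for every $\rho$-cube $Q$, then $v\ge-C\rho^{2+a}$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $D=\sup|v|$. We claim that there is $\eta_0\in(0,1)$ such that no $r\in[\rho,\sqrt\rho]$ and $\eta\in(0,\eta_0]$ satisfy all of
\begin{equation}\label{eq:claim}
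\sup_x\int_{B(x,2r)}g^n\le\eta D^n,\qquad \rho^{2+\alpha}r^{-\alpha}\le\eta D,\qquad r^2\le\eta^{-2/a}D .
\end{equation}

The proposition follows from the claim. If $D\ge\rho^2/\eta_0$, then \eqref{eq:claim} holds with $r=\rho$ and $\eta=\eta_0$; this proves (1). In case (2), if $D\ge\Lambda\rho^{2+a}$ with $\Lambda$ large, then \eqref{eq:claim} holds with $r=\sqrt\rho$ and $\eta=\eta_0\rho^a$, because $2a\le\alpha/2$ and $a\le1$.

\smallskip
To prove the claim, assume \eqref{eq:claim}. Set $R_i=2^ir$, and let $m\ge0$ be the largest integer such that $3R_m\le r_0$. Define
$$s_0=D/4,\qquad s_{i+1}=s_i+c_1D2^{-\alpha i/(2n)},$$
with $c_1$ so small that $s_i\le D/2$ for all $i$. We prove by induction that
\begin{equation}\label{eq:induction}
I_i:=\sup_x\int_{B(x,2R_i)\cap\{v\le-s_i\}}g^n\le\eta2^{-\alpha i}D^n,\qquad 0\le i\le m .
\end{equation}
The case $i=0$ is contained in \eqref{eq:claim}.

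Assume \eqref{eq:induction} for some $i\le m$, and let $x\in\supp g$. We apply Lemma \ref{lem:thin} to the function $z\mapsto v(x+R_iz)$, with zero comparison function, $\theta=\theta'=0$ and $b=0$. The integral of $F^n$ is invariant under this rescaling. We also have $\int\sigma_k(dd^cv)\le C\rho^{2n}=C\rho^{k(2+\alpha)}$. By Lemma \ref{lem:decay}, the quantity that $T^n$ has to dominate is at most
$$
C\left(I_i+\iota^n+D^{n-1}\rho^{2+\alpha}R_i^{-\alpha}\right)\le C\eta2^{-\alpha i}D^n.
$$
To bound $\iota^n$ we used $\eta D^n\ge(\eta D)^n\ge\rho^{n(2+\alpha)}$ and $2^{-i}\ge\rho$. We obtain
\begin{equation}\label{eq:step}
|\{v\le-s_{i+1}\}\cap B(x,R_i)|\le CR_i^{2n}\exp\left(-c\,2^{\alpha i/(2n)}\eta^{-1/n}\right).
\end{equation}
The intersection of $\supp g$ with a ball of radius $4R_i$ is covered by $C$ such balls. Using the third condition in \eqref{eq:claim}, we infer
$$
I_{i+1}\le CD^n\eta^{-2n/a}4^{ni}\exp\left(-c\,2^{\alpha i/(2n)}\eta^{-1/n}\right)\le\eta2^{-\alpha(i+1)}D^n,
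$$
provided $\eta_0$ is small, independently of $i$. This proves \eqref{eq:induction}, and \eqref{eq:step} for all $i\le m$.

Now $R_m>r_0/6$ and $2^m\ge c\rho^{-1/2}$. By \eqref{eq:step} with $i=m$, the set $E=\{v\le-D/2\}$ satisfies
$$
|E\cap\supp g|\le C\exp\left(-c\rho^{-\alpha/(4n)}\right)\le C\iota^{2n}.
$$
We can thus find a smooth $G>0$ with $G>(g+\iota)^n$ on $E$ and $\|G\|_{L^2}\le C\iota^n$. Let $u$ be the psh solution of $\sigma_n(dd^cu)=G$ that vanishes on $\partial B_1$. Since $F(dd^cu)>F(dd^cv)$ on $E$, the maximum principle gives $v\ge u-D/2$.

By \eqref{eq:MA} we get $D\le C\iota=C\rho^{2+2\alpha}$. On the other hand $D\ge\rho^{2+\alpha}/\eta$ by \eqref{eq:claim}. This is a contradiction if $\eta_0$ is small.
\end{proof}

To pass to degenerate forms, we need subsolutions which are much smaller near the boundary than inside.

\begin{prop}\label{pro:shell}
Let $K\subset\overline B_{1/4}$ be compact with $|K|<\rho^{2n}$, $\rho\le\rho_0$. There is a smooth function $v$ on $\overline B_1$ with $dd^cv\succeq0$, such that $F(dd^cv)\ge1$ on $K$ and
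$$
-C\rho^2\le v\le0\ \text{ on }\overline B_1,\qquad v\ge-C\rho^{2+a}\ \text{ on }\{1/2\le|z|\le1\}.
$$
\end{prop}

\begin{proof}
Take $g$ as in Proposition \ref{pro:dirichlet} with $g=1$ on $K$. Call a $\rho$-cube $Q$ {\it heavy} if $\int_Qg^n>\rho^{2n+2na}$. There are at most $\rho^{-2na}=\rho^{-\alpha/8}$ heavy cubes. In each of them pick a point $x_Q\in\supp g$, and set $\ell=2n\sqrt\rho$. We may assume $\ell<1/6$.

Let $0\le\zeta\le1$ be smooth, equal to $1$ on the heavy cubes, and supported in $\bigcup_Q B(x_Q,\ell)$. Let $v',v''$ be the solutions of Proposition \ref{pro:dirichlet} for $\zeta g$ and $(1-\zeta)g$. Then $v'\ge-C_1\rho^2$ and $v''\ge-C\rho^{2+a}$. We set $v=v'+v''$, so that $F(dd^cv)\ge g$. It remains to bound $v'$ on $\{|z|\ge1/2\}$.

Up to a positive factor, the complex Hessian of $-|z|^{-\alpha/2}$ has eigenvalues $(1,\dots,1,-\alpha/4)$. These lie in the interior of the cone, because $1+\alpha/4<n/k$. The function is therefore $k$-subharmonic for $\gamma$ as well, if $\e_0$ is small. Consider
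$$
\Psi=-C_1\rho^2\sum_{Q\text{ heavy}}\Big(\frac{\ell}{|z-x_Q|}\Big)^{\alpha/2}+4\iota(|z|^2-1)
$$
on $B_1\setminus\bigcup_Q\overline{B(x_Q,\ell)}$. There $F(dd^c\Psi)>\iota=F(dd^cv')$, and $\Psi\le v'$ on the boundary. Hence $\Psi\le v'$. For $|z|\ge1/2$ this gives
$$v'\ge-C\rho^{2-\alpha/8+\alpha/4}-4\iota\ge-C\rho^{2+a}.\qedhere$$
\end{proof}

\section{Subsolutions}

\begin{definition}
Let $\theta\succeq0$ be a smooth form on $X$. A number $\Theta\ge1$ is a {\it subsolution constant} for $\theta$ if, for every $\delta\in(0,1]$ and every compact $K\subset X$ with $|K|\le\delta$, there is a smooth function $w$ with $-\Theta\le w\le0$ such that
$$
\Theta\delta^\nu\theta+dd^cw\succeq0\ \text{ on }X,\qquad F(\Theta\delta^\nu\theta+dd^cw)\ge\delta^{-1/n}\ \text{ on }K .
$$
\end{definition}

Any larger number is then a subsolution constant too. The Lorentz norm enters through the following superposition.

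\begin{lemma}\label{lem:sum}
Let $\Theta$ be a subsolution constant for $\theta$, let $g>0$ be continuous, and let $t\ge8\Theta\|g\|_{n,1}$. If $E$ is compact and $|E|\le V$ with $0<V\le1$, there is a smooth function $W$ with $-t\le W\le0$ such that
$$
tV^\nu\theta+dd^cW\succeq0\ \text{ on }X,\qquad F(tV^\nu\theta+dd^cW)\ge g\ \text{ on }E .
$$
\end{lemma}

\begin{proof}
Consider the finitely many integers $j$ with $\frac12\min g<2^j\le\max g$. Let $w_j$ be associated with
$$K_j=E\cap\{g\ge2^j\}\quad\text{and}\quad\delta_j=\min(V,|\{g>2^{j-1}\}|)>0.$$
Set $t_j=2^{j+1}\delta_j^{1/n}$. Then $\sum t_j\le8\|g\|_{n,1}$, and $g\le\sum2^{j+1}{\bf 1}_{K_j}$ on $E$. By the superadditivity of $F$, the function $W=\sum t_jw_j$ has the required properties.
\end{proof}

\subsection{Hermitian forms}

\begin{prop}\label{pro:herm}
The form $\omega_X$ has a subsolution constant $\Theta_X$.
\end{prop}

\begin{proof}
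If $\delta$ is bounded from below we can take $w=0$, so we assume $\delta$ is small. Fix finitely many almost flat charts whose balls $B_{1/4}$ cover $X$. In one of them, let $v$ be given by Proposition \ref{pro:shell} for $K\cap\overline B_{1/4}$, with $\rho^{2n}=C\delta$.

Choose $\e=C\rho^{2+a}$ such that $v\ge-\e$ for $|z|\ge1/2$, and set $h=|z|^2-1/2$. Then $8\e h\le v-\e$ on $\partial B_{1/2}$, while $8\e h\ge v+\e$ on $\partial B_1$. Let $\tilde v$ be equal to $v$ on $B_{1/2}$, and to a regularized maximum of $v$ and $8\e h$ on $\overline B_1\setminus B_{1/2}$. It is smooth, satisfies $dd^c\tilde v\succeq0$, and equals $8\e h$ near $\partial B_1$.

Thus $w'=\tilde v-8\e h$ extends by zero to a smooth function on $X$. It satisfies $|w'|\le C\delta^{1/n}$ and $C\e\omega_X+dd^cw'\succeq0$, and $F(C\e\omega_X+dd^cw')\ge c$ on $K\cap\overline B_{1/4}$. Since $\e\le C\delta^{1/n+\nu}$, it suffices to sum over the charts, multiply by $C\delta^{-1/n}$ and subtract a constant.
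\end{proof}

The next estimate needs no positivity of the reference form.

\begin{prop}\label{pro:thin}
Let $-B\omega_X\le\theta\le B\omega_X$ be a smooth form, and $g>0$ a continuous function. Let $\f$ be smooth, with $\theta+dd^c\f\succeq0$, $F(\theta+dd^c\f)\le g$ and $\sup_X\f=0$. If $D:=\Osc_X(\f)\ge C_1(1+\|g\|_{n,1})$, then
$$
|\{\f\le-D/2\}|\le C\exp(-cD^{1/n}).
$$
The constants $C_1,C,c$ depend only on $(X,\omega_X)$, $k$ and $B$.
\end{prop}

\begin{proof}
Let $W$ and $t=8\Theta_X\|g\|_{n,1}$ be given by Lemma \ref{lem:sum} for $\omega_X$, with $E=X$ and $V=1$. For large $C_1$ we have $W\ge-D/8$, and Lemma \ref{lem:thin} applies in each of our charts with $v=W$, $\theta'=t\omega_X$ and $b=CB$.

Here $F(A)\le g\le F(A')$ and $\int_X|\f|\omega_X^n\le C$, so we can take $T^n=CD^{n-1}$. We conclude since $\{\f\le-D/2\}\subset\{\f\le W-D/4-D/8\}$.
\end{proof}

\subsection{Big forms}

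From now on $\omega$ is $k$-semi-positive and $k$-big. We fix $\p\in SH(X,\omega-\kappa\omega_X,k)$ with $\p\le0$, and set $\omega_\tau=\omega+\tau\omega_X$ for $0<\tau\le1$. Constants may depend on $\omega$ and $\kappa$, but not on $\tau$. We make no assumption on the singularities of $\p$.

\begin{theorem}\label{thm:sub}
The forms $\omega_\tau$ have a common subsolution constant $\Theta_0$.
\end{theorem}

\begin{proof}
Since $\omega_\tau\succeq\tau\omega_X$, the number $\Theta_X/\tau$ is a subsolution constant for $\omega_\tau$. We show that if $\Theta$ is one, then so is $C(1+\log\Theta)^n$. The infimum $\Theta_*$ of these constants then satisfies $\Theta_*\le C(1+\log\Theta_*)^n$, which bounds it independently of $\tau$.

Let $K$ be compact with $|K|\le\delta\le1$. Pick a smooth $0\le g_0\le1$, equal to $1$ on $K$, with $|\supp g_0|\le\delta':=\min(2\delta,1)$. We solve
$$
F(\omega_\tau+dd^c\f)=g:=b\,(1+\delta^{-\nu-1/n}g_0),\qquad\sup_X\f=0,
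$$
where $b>0$ is a constant. Evaluating at a maximum of $\f$ gives $b\le C$.

To bound $b$ from below, let $w$ be given by Proposition \ref{pro:herm} for $\supp g_0$ and $\delta'$. Set $\lambda=\kappa/(2\Theta_X\delta'^\nu)$. At a maximum point of $\p+\lambda w-\f$ we have $\omega-\kappa\omega_X+dd^c(\f-\lambda w)\succeq0$, hence
$$
\omega_\tau+dd^c\f\succeq\tfrac\kappa2\omega_X+\lambda\big(\Theta_X\delta'^\nu\omega_X+dd^cw\big).
$$
At this point $g\ge\kappa/2+\lambda\delta'^{-1/n}g_0$. Therefore $b\ge b_0$, for a uniform $b_0\in(0,1]$.

We next claim that $D:=\Osc_X(\f)$ satisfies
\begin{equation}\label{eq:D}
D\le C\delta^{-\nu}+C(1+\log\Theta)^n .
\end{equation}
Since $\|g\|_{n,1}\le C\delta^{-\nu}$, we may assume that $D\ge\delta^{-\nu}$ and that Proposition \ref{pro:thin} applies. The set $E=\{\f\le-D/2\}$ then has volume at most $V:=\min(1,Ce^{-cD^{1/n}})$. Consequently
$$
t:=2V^{1/n}\sup_Xg\le CV^{1/n}D^{1+1/(n\nu)}\le Ce^{-c'D^{1/n}}.
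$$
If $t\Theta>1$, then $D\le C(1+\log\Theta)^n$.

If $t\Theta\le1$, let $W$ be associated with $E$ and $V$ by the subsolution constant $\Theta$. Then $\omega_\tau+t\,dd^cW\succeq0$, and $F(\omega_\tau+t\,dd^cW)\ge tV^{-1/n}>g$ on $E$. The minimum of $\f-tW$ is thus attained outside $E$. This gives $\f\ge-D/2+tW\ge-D/2-1$, that is $D\le2$. The claim \eqref{eq:D} is proved.

The function $\delta^\nu\f/b_0$ now shows that $C(1+\log\Theta)^n$ is a subsolution constant for $\omega_\tau$.
\end{proof}

\section{Proof of the main theorems}

\subsection{A priori estimates}

\begin{proof}[Proof of Theorem B]
Normalize $\sup_X\f=0$. Set $D=\Osc_X(\f)$ and
$$g=F(\theta+dd^c\f)+1,$$
so that $\|g\|_{n,1}\le1+\|f^{1/k}\|_{n,1}$. Since $\sigma_1(\theta)\ge0$, we have $\theta\ge-(n-1)B\omega_X$. We may assume $D\ge C_2(1+\|g\|_{n,1})$ for a large constant $C_2$. By Proposition \ref{pro:thin}, the set $E=\{\f\le-D/2\}$ has volume at most $V:=\min(1,Ce^{-cD^{1/n}})$.

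Fix $\tau>0$ so small that $F(\theta+\tau\omega_X+dd^c\f)<g$ on $X$. Let $W$ be given by Lemma \ref{lem:sum} for $\omega_\tau$, $g$, $E$ and $V$, with $t=8\Theta_0\|g\|_{n,1}$. If $C_2$ is large, then $tV^\nu\le8\Theta_0DV^\nu\le1$. At a minimum point of $\f-W$ we therefore have
$$
\theta+\tau\omega_X+dd^c\f\succeq\omega_\tau+dd^cW\succeq tV^\nu\omega_\tau+dd^cW .
$$
By the choice of $\tau$, this point is not in $E$. Hence $\f\ge-D/2+W\ge-D/2-t$, that is $D\le16\Theta_0\|g\|_{n,1}$.
\end{proof}

\subsection{Stability estimates}

The following perturbation argument, and its use in the next subsection, are adapted from \cite[\S3]{GL25}.

\begin{prop}\label{pro:stab}
Let $0<\tau'\le\tau\le1$, and let $h,h'>0$ be continuous. Let $\f\in SH(X,\omega_\tau,k)$ and $\f'\in SH(X,\omega_{\tau'},k)$ be smooth, with values in $[-M,0]$, and assume that
$$
F(\omega_\tau+dd^c\f)=e^{\f}h,\qquad F(\omega_{\tau'}+dd^c\f')=e^{\f'}h'.
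$$
If $(8\Theta_0+\kappa^{-1})(\tau+\|h-h'\|_{n,1})\le t\le1/4$, then
$$
\f+t\p-(2M+5)t\le\f'\le\f+(M+3)t .
$$
\end{prop}

\begin{proof}
Lemma \ref{lem:sum}, applied to $|h-h'|+\tau$, gives a smooth $W$ with $-t\le W\le0$, such that $A:=t\omega_{\tau'}+dd^cW\succeq0$ and $F(A)\ge|h-h'|$.

At a maximum point of $(1-t)\f'+W-\f$ we have
$$\omega_\tau+dd^c\f\succeq(1-t)(\omega_{\tau'}+dd^c\f')+A.$$
As $\f'\le0$, it follows that
$$
e^\f h\ge(1-t)e^{\f'}h'+|h-h'|\ge(1-t)e^{\f'}h .
$$
So $\f'\le\f+2t$ at this point, and the maximum is at most $(M+2)t$. This gives the upper bound.

At a maximum point of $(1-2t)\f+W+t\p-\f'$ we have
$$t(\omega-\kappa\omega_X)+dd^c\big(\f'-(1-2t)\f-W\big)\succeq0.$$
Since $t\kappa\ge\tau$, this implies
$$
\omega_{\tau'}+dd^c\f'\succeq(1-2t)(\omega_\tau+dd^c\f)+A .
$$
As before we get $\f\le\f'+4t$ at this point, and the maximum is at most $(2M+4)t$. This gives the lower bound.
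\end{proof}

\subsection{Proof of Theorem A}

Let $g=f^{1/k}$, and choose smooth functions $g_j>0$ converging to $g$ in $L^{n,1}$. For a sequence $\tau_j\searrow0$ we solve
$$
F(\omega_{\tau_j}+dd^c\f_j)=b_jg_j,\qquad\sup_X\f_j=0 .
$$
Integrating the inequality $F\le\sigma_1$ gives
$$b_j\int_Xg_j\omega_X^n\le C+C\int_X|\f_j|\omega_X^n\le C.$$
Let $W$ be given by Lemma \ref{lem:sum} for $\omega_{\tau_j}$, $g_j$, $E=X$ and $V=1$, with $t=8\Theta_0\|g_j\|_{n,1}$. Evaluating at a minimum of $\f_j-W/t$ gives $b_j\ge1/t$. By Theorem B the $\f_j$ are uniformly bounded.

After extracting, $b_j\to b>0$ and $(\f_j)$ converges almost everywhere. By dominated convergence, $h_j:=b_jg_je^{-\f_j}$ converges in $L^{n,1}$. Extracting again, we can apply Proposition \ref{pro:stab} with $t=2^{-j}$, $j\ge2$, to get
\begin{equation}\label{eq:cauchy}
\f_j+2^{-j}\p-C2^{-j}\le\f_l\le\f_j+C2^{-j}\qquad\text{for all }l\ge j.
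\end{equation}
The sequence $\f_j+2C2^{-j}$ thus decreases to a bounded function $\f\in SH(X,\omega,k)$. By \eqref{eq:cauchy} the convergence is locally uniform in $\Omega$, so $\f$ is continuous there.

For each fixed $\tau>0$, the measures $(\omega_\tau+dd^c\f_j)^k\wedge\omega_X^{n-k}$ converge weakly to $(\omega_\tau+dd^c\f)^k\wedge\omega_X^{n-k}$ (see Section \ref{sec:sh}). They are polynomials in $\tau$ of degree at most $k$, so their coefficients converge as well. We can therefore take $\tau=\tau_j$ and pass to the limit. Since $g_j^k\to f$ in $L^1$, we obtain
$$H_k(\f)=b^kf\omega_X^n.$$
This proves Theorem A with $c=b^k$, together with the bounds
\begin{equation}\label{eq:bounds}
\frac1{C\|g\|_{n,1}}\le b\le\frac C{\int_Xg\,\omega_X^n},\qquad\Osc_X(\f)\le C(1+b\|g\|_{n,1}).
\end{equation}

\subsection{Proof of Theorem C}

We may assume that $g=f^{1/k}$ is unbounded. Then $g\ge1$ on a small coordinate ball $\overline B_1$ centered at $x_0$. Changing $g$ on a null set, we can assume that it is lower semi-continuous. On $\overline B_1$ it is then the increasing limit of smooth functions $g_j>0$.

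Let $u=\f+C|z|^2-C'$, with constants such that $u$ is $k$-subharmonic, $u\le0$, and $(dd^cu)^k\wedge\omega_X^{n-k}\ge cf\omega_X^n$ near $\overline B_1$. Let $v_j$ solve $F(dd^cv_j)=c^{1/k}g_j$ with zero boundary values. The comparison principle gives $u\le v_j$, so the numbers $v_j(0)$ are bounded.

Now $\sigma_1(dd^cv_j)\ge c^{1/k}g_j$, and the Green function of the linear operator $\sigma_1(dd^c\cdot)$ on $B_1$ satisfies $G(0,z)\ge c'|z|^{2-2n}$ for $|z|\le1/2$. Letting $j\to+\infty$, and writing $d={\rm dist}(\cdot,x_0)$, we get
$$
\int_0^{+\infty}\Big(\int_{\{g>s\}}d^{2-2n}\omega_X^n\Big)ds=\int_Xg\,d^{2-2n}\omega_X^n<+\infty .
$$
Each set $\{g>s\}$ is a ball centered at $x_0$, so the inner integral is comparable to $|\{g>s\}|^{1/n}$. Thus $\|g\|_{n,1}<+\infty$.

\subsection{Proof of Corollary D}

(1) Assume $\delta=|E|>0$ and set $g=1+\delta^{-1/n}{\bf 1}_E$, so that $1\le\int_Xg\,\omega_X^n$ and $\|g\|_{n,1}\le2$. Let $\f$ be the solution given by Theorem A for $f=g^k$. By \eqref{eq:bounds} we have $b\ge1/C$ and $\Osc_X(\f)\le C$, for some $C\ge1$. Since $\omega\succeq0$, the function $u=(\f-\sup_X\f)/C$ is admissible in the definition of the capacity, and $H_k(u)\ge C^{-k}H_k(\f)$. Hence ${\rm Cap}_{\omega,k}(E)\ge C^{-2k}\delta^{1-k/n}$.

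\smallskip
(2) By approximation we can assume that $u$ is smooth. Set $K=\{u\le-t\}$ and assume $\delta=|K|>0$. Pick a smooth $g_0$ with ${\bf 1}_K\le g_0\le1$ and $|\supp g_0|\le2\delta$. Let $f=b(1+g_0/\delta)$, where $b\in[1/3,1]$ is such that $\int_Xf\omega_X^n=1$.

As $\omega_X$ is K\"ahler, there is a smooth $\f\in SH(X,\omega_X,k)$ with $\sup_X\f=0$ and $(\omega_X+dd^c\f)^k\wedge\omega_X^{n-k}=f\omega_X^n$. Theorem B gives $\Osc_X(\f)\le C\delta^{1/n-1/k}$. The form
$$S=\sum_{j=0}^{k-1}(\omega_X+dd^c\f)^j\wedge\omega_X^{n-1-j}$$
is closed and positive, and $(\omega_X+dd^cu)\wedge S$ is a positive measure of mass $k$. By Stokes' theorem,
$$
\frac t3\le\int_X(-u)f\omega_X^n=\int_X(-u)\omega_X^n+\int_X(-\f)\,dd^cu\wedge S\le C+k\Osc_X(\f).
$$
Therefore $t\le C\delta^{1/n-1/k}$, as claimed.

\begin{remark}
We do not prove that the solution of Theorem A is unique, nor that it is continuous outside $\Omega$. Both questions are raised in \cite{GL25}. Nor do we treat big classes without a $k$-semi-positive representative, where solutions need not be bounded. For these, on K\"ahler manifolds and under stronger integrability assumptions, see \cite{FLZZ26,PSWZ26}.
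\end{remark}

\end{document}
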